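\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tf}{{\rm tf}}
\newcommand{\rf}{{\rm ref}}
\newcommand{\ini}{{\rm in}}
\title[Thin film approximations of every order]{Thin film approximations of every order\\ for the one-phase Muskat problem}
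\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a thin layer of fluid in a porous medium, driven by gravity and surface tension. Vertical polynomial profiles of degree $2N$ give well-posed thin film models whose error is exactly of order $\mu^{2N+1}$ in the shallowness parameter $\mu$. The estimate holds for large data in any dimension. In the stable case it is uniform in time and as the surface tension vanishes. For analytic data the models converge geometrically as $N\to\infty$, at any fixed depth. We also determine the range of validity of the refined thin film equation of Bocchi and Gancedo. In the stable case it is accurate to order $\mu^{3/2}$ for all time and all smooth positive data. In the unstable case this accuracy lasts for times of order $\sqrt\mu\,|\log\mu|$, and no longer.
\end{abstract}
\maketitle

\section{Introduction}

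This paper concerns a layer of incompressible fluid that obeys Darcy's law and is bounded by a flat impermeable wall and a dry region. In dimensionless variables the fluid occupies $\{0<z<h(t,x)\}$, with $x\in\T^d$ and $d\geq1$. Its velocity derives from a potential $-\Phi$, and the one-phase Muskat problem reads
\begin{equation}\label{MU}
\begin{cases}
\mu\Delta\Phi+\partial_z^2\Phi=0&\text{for }0<z<h,\\
\Phi=\psi(h):=gh-\sigma\dv\dfrac{\nabla h}{\sqrt{1+\mu\nabla h\cdot\nabla h}}&\text{at }z=h,\\
\partial_z\Phi=0&\text{at }z=0,\\
\partial_th=\dv\displaystyle\int_0^h\nabla\Phi\,dz.
\end{cases}
\end{equation}
Here $\nabla$, $\dv$ and $\Delta$ act in $x$. The shallowness parameter $\mu$ is the squared ratio of depth to wavelength, and $\sigma=1/{\rm Bo}$ is the inverse Bond number. The value $g=1$ is the stable case, where the fluid rests on the wall. The value $g=-1$ is the unstable case, where it hangs from the wall. In the notation of \cite{BG}, $h=1+\varepsilon\zeta$.

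Setting $\mu=0$ formally gives the thin film equation
\begin{equation}\label{TF}
\partial_th+F_\tf(h)=0,\qquad F_\tf(h)=-\dv\big(h\nabla(gh-\sigma\Delta h)\big).
\end{equation}
We ask how this approximation can be improved, for which data, and for how long.

\subsection{Previous results}
For fixed $\mu$ and $\sigma>0$ the Muskat problem is locally well posed for large data \cite{ES,Ng}. The stable limit $\sigma\to0$ at fixed depth is studied in \cite{FN}. In the unstable case with ${\rm Bo}<1$, nearly flat layers exist globally \cite{GGS}.

The lubrication limit for Darcy droplets was justified by Giacomelli and Otto \cite{GO} and by Kn\"upfer and Masmoudi \cite{KM}. For positive films with $d=1$ and $g=0$, Matioc and Prokert \cite{MP} obtained asymptotic expansions of any order on finite time intervals, for large smooth data. Their method relies on surface tension, and they observe that it does not appear to reach gravity-driven flow. Thin film models with an elastic interface are derived in \cite{AG}.

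Our starting point is the work of Bocchi and Gancedo \cite{BG}, where $d=1$. For $g=-1$ and ${\rm Bo}<1$, their Theorem 4 bounds the error of \eqref{TF} by $C\mu$ in the Wiener norms $L^\infty_T\A^0_{\nu t}\cap L^1_T\A^4_{\nu t}$. The data belong to $\A^3$ and have size $O(\sqrt\mu)$ in $\A^1$. They show that the next truncation is an ill-posed sixth-order equation. They therefore pass to the regime $\sigma=\sqrt\mu/{\rm bo}$, with ${\rm bo}$ fixed, and introduce the refined equation
\begin{equation}\label{REF}
\partial_th+F_\rf(h)=0,\qquad F_\rf(h)=F_\tf(h)-\tfrac{g\mu}{3}\Delta(h^3\Delta h).
\end{equation}
Their Theorems 5 and 7 bound its error by $C\mu^{3/2}$ for small data. In the unstable case they need $\mu\geq\mu_0>0$, which excludes the thin film limit.

\subsection{Main results}
We avoid the ill-posed truncations by minimizing the Dirichlet energy of $\Phi$ among even polynomials in $z$ of degree at most $2N$. This gives a nonnegative operator $G_N[h]$ and a model
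\begin{equation}\label{MN}
\partial_th+F_N(h)=0,\qquad F_N(h)=G_N[h]\psi(h).
\end{equation}
The case $N=\infty$ is \eqref{MU}, and the case $N=1$ is the explicit system \eqref{M1}. Below, $h$, $h_N$, $h_\tf$ and $h_\rf$ solve \eqref{MU}, \eqref{MN}, \eqref{TF} and \eqref{REF} with the same datum $h_\ini$.

\smallskip
\emph{Every order, for large data} (Theorems \ref{thm:N} and \ref{thm:exist}). Let \eqref{TF} have a smooth positive solution on $[0,T]$, with $\sigma>0$, or with $g=1$ and $\sigma\geq0$. Then for small $\mu$ the solutions $h$ and $h_N$ exist on $[0,T]$, and
\[
c_N\,\mu^{2N+1}\leq\sup_{t\leq T}|h-h_N|_{H^s}\leq C_N\,\mu^{2N+1}.
\]
The lower bound holds for every datum that is not a steady state of \eqref{TF}. In the stable case, for every smooth positive datum, the upper bound holds with $T=\infty$, uniformly for $0\leq\sigma\leq\sigma_0(h_\ini)$. For analytic data,
\[
\sup_{t\leq T}|h-h_N|_{H^s}\leq C\Big(\frac{\mu}{\mu+c}\Big)^{2N+1}
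\]
with $C,c$ independent of $N$ and $\mu$. For large $N$ this holds along every smooth solution of \eqref{MU} with analytic datum, even if the layer is not thin.

\smallskip
\emph{Low regularity} (Theorem \ref{thm:W}). In the setting of \cite[Theorem 4]{BG}, if $|h_\ini-1|_{\A^1}$ is below a threshold independent of $\mu$, then
\[
\|h-h_N\|_{L^\infty(0,\infty;\A^0_{\nu t})\cap L^1(0,\infty;\A^4_{\nu t})}\leq C\mu^{s/2}|h_\ini-1|_{\A^s},\qquad1\leq s\leq4N+2.
\]
The same holds for $h_\tf$ when $s\leq2$. Thus the factor $\sqrt\mu$ disappears from the smallness condition, and $\A^2$ data suffice for the rate $\mu$. With $\A^3$ data, the model $N=1$ achieves the rate $\mu^{3/2}$ as $\mu\to0$ at fixed Bond number.

\smallskip
\emph{The refined equation} (Theorems \ref{thm:st} and \ref{thm:un}). Let $\sigma=\sqrt\mu/{\rm bo}$. In the stable case,
\[
|h(t)-h_\rf(t)|_{H^s}\leq C\mu^{3/2}e^{-\gamma t}\qquad(t\geq0)
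\]
for every smooth positive datum and all small $\mu$. In the unstable case, the bound $C\mu^{3/2}$ holds on $[0,T_\mu]$ for all uniformly smooth, uniformly positive data if and only if $T_\mu=O(\sqrt\mu\,|\log\mu|)$. At any fixed time the error can be of order one for exponentially small data. So the restriction $\mu\geq\mu_0$ of \cite{BG} cannot be removed.

\smallskip
Our large-data results require smooth data and a film that stays positive. They say nothing about rupture.

The polynomial ansatz is that of Isobe and Kakinuma for water waves. In that setting Iguchi \cite{Ig} proved the order $\mu^{2N+1}$ for fixed $N$, and the operator $G_N$ appears in Duch\^ene and Iguchi \cite{DI}. Here it is applied to Darcy flow, with estimates uniform in $N$, $\mu$, $\sigma$ and time. We also use the shape derivative of the Dirichlet--Neumann operator \cite{La}, the Aubin--Nitsche duality argument, and the parameter trick of Angenent \cite{An} with translations as in \cite{EPS}. The passage from linear to nonlinear growth in Lemma \ref{lem:mode} follows a familiar scheme; compare \cite{GHS}.

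\subsection{Outline of the paper}
Section \ref{s2} puts \eqref{MU} in variational form, and Section \ref{s3} introduces the function spaces. The models are derived in Section \ref{s4}. Section \ref{s5} contains the elliptic estimates. The five theorems are stated and proved in Section \ref{s6}.

\section{One-phase Muskat problem}\label{s2}

We fix $c_0\in(0,1)$ and always assume
\[
0<\mu\leq1,\qquad|g|\leq1,\qquad0\leq\sigma\leq1/c_0.
\]
Larger values of $\mu$ reduce to $\mu=1$ on replacing $h$ by $\sqrt\mu\,h$ and rescaling time. We call $(g,\sigma)$ \emph{admissible} if $\max(g,\sigma)\geq c_0$. On the time interval $[0,\infty)$ we require in addition $g+\sigma\geq c_0$. For $g=-1$ this last condition expresses ${\rm Bo}<1$.

The torus $\T^d=(\mathbb R/2\pi\mathbb Z)^d$ carries the normalized measure. Let $\cS=\T^d\times(0,1)$ and $\phi(x,y)=\Phi(x,yh(x))$, and set
\[
Y=\sqrt\mu\,y,\qquad Z=\partial_Y=\mu^{-1/2}\partial_y,\qquad\nabla^\mu=(\nabla,Z).
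\]
If $\chi$ corresponds to $X$ in the same way, the Dirichlet form becomes
\begin{equation}\label{form}
\bb_h(\phi,\chi):=\int_{\T^d}\!\int_0^h\Big(\nabla\Phi\cdot\nabla X+\frac{\partial_z\Phi\,\partial_zX}{\mu}\Big)dz\,dx=\int_\cS A_h\nabla^\mu\phi\cdot\nabla^\mu\chi,
\end{equation}
where
\[
A_h=\begin{pmatrix}hI&-Y\nabla h\\-Y\nabla h^T&(1+Y^2\nabla h\cdot\nabla h)/h\end{pmatrix}.
\]
Dot products and the pairing $\langle\cdot,\cdot\rangle$ on $\T^d$ are bilinear. The last expression in \eqref{form} therefore makes sense for complex $h$. Problem \eqref{MU} says that $\phi$ has trace $\psi(h)$ at $y=1$, and that $\langle\partial_th,\chi|_{y=1}\rangle+\bb_h(\phi,\chi)=0$ for all $\chi\in H^1(\cS)$.

\section{Functional framework}\label{s3}

We write $|\cdot|_s$ for the norm of $H^s(\T^d)$ and $\|\cdot\|$ for that of $L^2(\cS)$. We put $\cH^l=L^2_yH^l_x$ and $\tau_af=f(\cdot+a)$. Sobolev indices are integers unless indicated. Constants never depend on $\mu$, $N$, $g$ or $\sigma$, unless we say so.

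\subsection{Weighted spaces on the torus}
Let $V_N$ be the space of even polynomials of degree at most $2N$, and let $V_\infty=H^1(0,1)$. Let $\cX_N$ be the set of $\phi\in H^1(\cS)$ with $\phi(x,\cdot)\in V_N$ for a.e.\ $x$. Let $\cX_N^0$ be the subspace with zero trace at $y=1$. Define
\[
\omega_N(k)=\min\Big\{\int_0^1\big(|k|^2f^2+\mu^{-1}f'^2\big)dy:\ f\in V_N\text{ real},\ f(1)=1\Big\}.
\]
Then $\omega_N$ is nondecreasing in $|k|$, the ratio $\omega_N/|k|^2$ is nonincreasing, and
\begin{equation}\label{omega}
|k|\tanh|k|\leq\mu^{-1/2}|k|\tanh(\sqrt\mu|k|)=\omega_\infty\leq\omega_N\leq\omega_0=|k|^2.
\end{equation}
Set
\[
|v|_{s,\pm}^2=\sum_k(1+|k|^2)^s(1+\omega_N(k))^{\pm1}|\hat v(k)|^2.
\]
For $s=0$ we write $|v|_\pm$ and call the spaces $H_\pm$. By \eqref{omega}, $H^1\subset H_+\subset H^{1/2}$ with uniform constants.

Extending each Fourier mode by the minimizer gives $v^\flat\in\cX_N$, with trace $v$, such that
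\begin{equation}\label{flat}
\|\nabla^\mu v^\flat\|^2=|v|_+^2-|v|_0^2=\min\{\|\nabla^\mu\phi\|^2:\phi\in\cX_N,\ \phi|_{y=1}=v\}.
\end{equation}
Since $\omega_N\leq|k|^2$, we also have $\|v^\flat\|\leq|v|_0$.

\begin{lemma}\label{lem:int}
A linear operator $Q$ that is bounded on $L^2$ and on $H^1$ is bounded on $H_+$, uniformly in $\mu$ and $N$.
\end{lemma}
\begin{proof}
Let $Q$ act on $v^\flat$ in $x$. Then $Qv^\flat\in\cX_N$ has trace $Qv$, and $\|\nabla^\mu Qv^\flat\|\leq C(\|v^\flat\|+\|\nabla^\mu v^\flat\|)$. Now use \eqref{flat}.
\end{proof}

\subsection{Holomorphic families}
Fix $R>1$. Let $\cU$ be the convex set of real $h$ with $h\geq1/R$ and $\|h\|_{C^1}\leq R$. Let $\cU_\theta$ be its $\theta\eta_0$-neighbourhood in the complex space $C^1$. We take $\eta_0=\eta_0(R,d)$ so small that, for $h\in\cU_1$ and $|Y|\leq1$,
\[
\operatorname{Re}h\geq\tfrac1{2R},\qquad\operatorname{Re}(1+Y^2\nabla h\cdot\nabla h)\geq\tfrac12,\qquad\operatorname{Re}(A_hv\cdot\bar v)\geq c|v|^2.
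\]

\begin{definition}
Let $\Psi$ be a map with values in a Banach space $E$, depending on the parameters. We write $\Psi=O(\epsilon)$ in $E$ if the following holds for some $p$ independent of the parameters. The map $\Psi$ is holomorphic on $\cU_1\cap H^p$, and for all $\theta<1$ and $R'>0$,
\[
\|\Psi(h)\|_E\leq C(\theta,R')\,\epsilon\qquad\text{for }h\in\cU_\theta,\ |h|_p\leq R'.
\]
\end{definition}

By Cauchy's estimates, the Fr\'echet derivatives of such a map are also $O(\epsilon)$. In particular it is Lipschitz on these sets, with constant $C\epsilon$. A locally bounded map into a Hilbert space, or into the operators between two Hilbert spaces, is holomorphic as soon as its pairings with a dense set of test functions are. Only bounds will therefore need checking.

\begin{lemma}\label{lem:tr}
Let $E_1,E_2$ be Hilbert spaces on which the translations are unitary. Let $E_i^l$ consist of the elements with $l$ horizontal derivatives in $E_i$. Suppose that $\Psi=O(\epsilon)$ in $\cL(E_1,E_2)$ and $\tau_a\Psi(h)=\Psi(\tau_ah)\tau_a$. Then all iterated commutators of $\Psi$ with the $\partial_{x_i}$ are $O(\epsilon)$ in $\cL(E_1,E_2)$, and $\Psi=O(\epsilon)$ in $\cL(E_1^l,E_2^l)$.
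\end{lemma}
\begin{proof}
The commutators are the derivatives of $a\mapsto\Psi(\tau_ah)$ at $a=0$. For $h\in H^{p+l}$, those of order at most $l$ are bounded by the chain rule and Cauchy's estimates. The Leibniz rule gives the last claim.
\end{proof}

\subsection{Time-dependent spaces}
Let $I=[0,T]$ or $I=[0,\infty)$.

\begin{definition}
A real function $\bar h\in\bigcap_jC^1(I;H^j)$ with constant mean $m$ is a \emph{regular profile} if $\bar h(t)\in\cU$ and
\[
|\bar h(t)-m|_j+|\partial_t\bar h(t)|_j\leq R_je^{-\gamma_0t}\qquad(t\in I,\ j\geq0).
\]
Here $\gamma_0>0$ if $I$ is unbounded, and $\gamma_0=0$ otherwise. A family is \emph{uniformly regular} if $R$, $\gamma_0$ and the $R_j$ are common to its members.
\end{definition}

Let $M=1-\sigma\Delta$. The spaces $\mathbb X_s$ and $\mathbb Y_s$ consist of functions with zero mean in $x$, with the norms
\[
\|u\|_{\mathbb X_s}=\sup_Ie^{\gamma t}|M^{1/2}u|_s+\big\|e^{\gamma t}|Mu|_{s,+}\big\|_{L^2(I)},\qquad\|f\|_{\mathbb Y_s}=\big\|e^{\gamma t}|f|_{s,-}\big\|_{L^2(I)}.
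\]
Elements of $\mathbb X_s$ are continuous in time for the first norm. If $I$ is bounded, $\gamma=0$. Otherwise $\gamma\in(0,\gamma_0)$ is a small constant, which we may decrease finitely many times.

\section{Lubrication approximations}\label{s4}

Let $h\in\cU_1$ and $f\in H_+$. By the Lax--Milgram lemma there is a unique $\phi=\cE_N[h]f\in\cX_N$ with trace $f$ such that $\bb_h(\phi,\cdot)=0$ on $\cX_N^0$. Define
\begin{equation}\label{defG}
\langle G_N[h]f,\eta\rangle=\bb_h(\cE_N[h]f,\chi)\qquad\text{for any }\chi\in\cX_N\text{ with trace }\eta.
\end{equation}
The operator $G_N[h]$ is symmetric and annihilates constants. Taking $\chi$ independent of $y$ gives the depth-averaged form $G_N[h]f=-\dv\int_0^h\nabla\Phi\,dz$. By \eqref{flat},
\begin{equation}\label{coer}
\|\nabla^\mu\cE_N[h]f\|+|G_N[h]f|_-\leq C|f|_+,\qquad\langle G_N[h]f,f\rangle\geq c(|f|_+^2-|f|_0^2),
\end{equation}
the second inequality being for real $h$ and $f$. Hence \eqref{MN} conserves mass and dissipates the exact energy of \eqref{MU}.

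\subsection{The first two models}
For $N=0$ we have $G_0[h]f=-\dv(h\nabla f)$. So \eqref{MN} is the thin film equation with the full curvature.

For $N=1$ write $\Phi=f+b(x)(z^2-h^2)$. The flux is $q=\int_0^h\nabla\Phi\,dz=h\nabla f-\frac23\nabla(h^3b)$, and $\nabla\Phi=q/h+(z^2-h^2/3)\nabla b$. Therefore
\[
\bb_h(\phi,\phi)=\int_{\T^d}\Big(\frac{q\cdot q}{h}+\frac4{45}h^5\nabla b\cdot\nabla b+\frac4{3\mu}h^3b^2\Big).
\]
Requiring this to be stationary in $b$ gives the model
\begin{equation}\label{M1}
\partial_th=\dv q,\qquad q=h\nabla\psi(h)-\tfrac23\nabla(h^3b),\qquad b-\frac{\mu}{15h^3}\dv(h^5\nabla b)=-\frac\mu2\dv\frac qh.
\end{equation}
We shall see that its error is $O(\mu^3)$.

\begin{remark}
At $h=1$, the operator $G_\infty$ is the multiplier $\omega_\infty$. Its power series in $\mu$ converges only for $\sqrt\mu|k|<\pi/2$. So the lubrication series for $G_\infty[1]f$ diverges for every $\mu>0$, unless $f$ is a trigonometric polynomial. The multipliers $\omega_N$ are instead Pad\'e approximants \cite{NI}; for instance $\omega_1=|k|^2(15+\mu|k|^2)/(15+6\mu|k|^2)$.
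\end{remark}

\section{Elliptic estimates for the remainder potential}\label{s5}

The natural small parameter is
\[
\delta=\frac{\sqrt\mu}{N+1}.
\]
We use the following classical facts on $(-1,1)$; see \cite[Theorem 3.11]{Sc} and \cite[Chapter 7]{DL}. Let $\Pi_N$ be the $L^2$ projection onto polynomials of degree at most $2N$, and let $1\leq j\leq2N+1$.
\begin{itemize}
\item[(P1)] $\|(1-\Pi_N)f\|_{L^2}\leq C_j(N+1)^{-j}\|f^{(j)}\|_{L^2}$. The same bound holds in $L^\infty$ for the best uniform approximation.
\item[(P2)] $|q(1)|\leq C(N+1)\|q\|_{L^2}$ if $\deg q\leq2N$. This follows from the Legendre expansion.
\item[(P3)] Suppose $f$ is holomorphic, with $|f|\leq1$, in the ellipse with foci $\pm1$ and sum of semi-axes $\varrho>1$. Then $\|(1-\Pi_N)f\|_{L^2}\leq C\varrho^{-2N-1}/(1-\varrho^{-1})$.
\end{itemize}
For $\phi=\cE_N[h]f$ we set
\[
B_N[h]f=h^{-1}\partial_y\phi|_{y=1},\qquad r_N[h]f=(\mu^{-1}+\nabla h\cdot\nabla h)B_N[h]f-\nabla h\cdot\nabla f-G_N[h]f.
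\]
Thus $B_N[h]f$ is $\partial_z\Phi$ at the surface, and $r_N[h]f$ is the conormal derivative minus $G_N[h]f$. In particular $r_\infty=0$.

\begin{proposition}\label{prop:ell}
Let $l\geq0$.
\begin{itemize}
\item[(a)] $G_N=O(1)$ in $\cL(H^{l+2},H^l)$, and $\nabla^\mu\cE_N=O(1)$ in $\cL(H^{l+1},\cH^l)$. For every $j$, $Z^j\nabla^\mu\cE_\infty=O(1)$ in $\cL(H^{l+j+1},\cH^l)$.
\item[(b)] For $1\leq j\leq2N+1$ we have $\nabla^\mu(\cE_N-\cE_\infty)=O(\delta^j)$ in $\cL(H^{l+j+2},\cH^l)$, and $G_N-G_\infty=O(\delta^{2j})$ in $\cL(H^{l+2j+4},H^l)$.
\item[(c)] For some $l'=l'(l,d)$, in $\cL(H^{l'},H^l)$,
\[
B_\infty=O(\sqrt\mu),\qquad B_N-B_\infty=O(\sqrt\mu\,\delta),\qquad r_N=O\big((N+1)^{-1}\big).
\]
\end{itemize}
\end{proposition}
\begin{proof}
(a) The first two bounds follow from \eqref{coer} and Lemma \ref{lem:tr}. Extend $\phi=\cE_\infty[h]f$ evenly in $y$. It solves $\nabla^\mu\cdot A_h\nabla^\mu\phi=0$ for $|Y|<\sqrt\mu$, and in the variables $(x,Y)$ the coefficients do not involve $\mu$. The equation expresses $Z^2\phi$ through $\nabla^2\phi$, $\nabla Z\phi$ and $\nabla^\mu\phi$, with smooth bounded coefficients. Induction on $j$ gives the third bound. Since $\partial_y=\sqrt\mu Z$, Sobolev embedding also bounds all derivatives in $(x,Y)$ pointwise.

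(b) Let $\phi_N=\cE_N[h]f$. Define $\tilde\phi\in\cX_N$ by $\tilde\phi|_{y=1}=f$ and $Z\tilde\phi=\Pi_NZ\phi$; this is possible because $Z\phi$ is odd. Since $\bb_h(\phi-\phi_N,\cdot)=0$ on $\cX_N^0$, coercivity and the Poincar\'e inequality in $y$ give
\begin{equation}\label{cea}
\|\nabla^\mu(\phi_N-\phi)\|\leq C\|\nabla^\mu(\tilde\phi-\phi)\|\leq C\|(1-\Pi_N)Z\phi\|_{\cH^1}.
\end{equation}
By (P1) and (a), the right side is at most $C\delta^j\|Z^{j+1}\phi\|_{\cH^1}\leq C\delta^j|f|_{j+2}$.

Next let $\chi=\cE_\infty[h]\eta$ and $\chi_N=\cE_N[h]\eta$. By \eqref{defG}, each of $\bb_h(\phi,\chi)$, $\bb_h(\phi,\chi_N)$ and $\bb_h(\phi_N,\chi)$ equals $\langle G_\infty f,\eta\rangle$. Hence
\begin{equation}\label{dual}
\langle(G_N-G_\infty)[h]f,\eta\rangle=\bb_h(\phi_N-\phi,\chi_N-\chi).
\end{equation}
So $G_N-G_\infty=O(\delta^{2j})$ in $\cL(H^{j+2},H^{-j-2})$. Lemma \ref{lem:tr} gives both claims for all $l$.

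(c) The bound on $B_\infty$ follows from (a). For fixed $x$, compare $Z\phi$ and $Z\phi_N$ with the best uniform polynomial approximation of $Z\phi$. By (P1) and (P2),
\[
|Z(\phi_N-\phi)(x,1)|\leq C(N+1)\big(\|Z(\phi_N-\phi)(x,\cdot)\|_{L^2}+\delta^j\|Z^{j+1}\phi(x,\cdot)\|_{L^\infty}\big).
\]
The same holds for horizontal derivatives. Take $j=1$ if $N=0$, and $j=2$ otherwise. In both cases $(N+1)\delta^j\leq\delta$, so (a) and (b) give the bound on $B_N-B_\infty$. Finally,
\[
r_N=r_N-r_\infty=(\mu^{-1}+\nabla h\cdot\nabla h)(B_N-B_\infty)-(G_N-G_\infty).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cons}
In every $H^l$ we have $F_N=O(1)$, $F_\infty-F_\tf=O(\mu)$ and
\[
F_\infty-F_\rf=\mu\sigma\mathcal R+O(\mu^2),\qquad\mathcal R(h)=\tfrac13\Delta(h^3\Delta^2h)-\tfrac12\dv\big(h\nabla\dv((\nabla h\cdot\nabla h)\nabla h)\big).
\]
\end{proposition}
\begin{proof}
The first claim is Proposition \ref{prop:ell}(a). The same result shows that the function $b$ in \eqref{M1} is $O(\sqrt\mu)$ in every $H^l$. Using the equation for $b$ twice gives $b=-\frac\mu2\Delta\psi+O(\mu^2)$. Since $G_1-G_\infty=O(\mu^3)$, it follows that
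\[
F_\infty=-\dv(h\nabla\psi)-\tfrac\mu3\Delta(h^3\Delta\psi)+O(\mu^2).
\]
Now insert $\psi=gh-\sigma\Delta h+\frac{\mu\sigma}2\dv((\nabla h\cdot\nabla h)\nabla h)+O(\mu^2)$.
\end{proof}

For analytic functions we can control the dependence on $N$. Let $[f]_\rho$ denote the supremum of the holomorphic extension of $f$ on $\{|\operatorname{Im}x|<\rho\}$.

\begin{proposition}\label{prop:an}
Let $h\in\cU$ with $[h]_\rho\leq R'$. There are $c,C>0$, depending only on $d,s,R,R',\rho$, such that
\[
|(G_N-G_\infty)[h]f|_s\leq C\vartheta^{2N+1}[f]_\rho,\qquad\vartheta=\frac\mu{\mu+c}.
\]
\end{proposition}
\begin{proof}
Choose $\rho_1\leq\rho/8$ such that $\tau_ah\in\cU_{1/2}$ whenever $|\operatorname{Im}a|\leq3\rho_1$. These translates are bounded in every $H^l$. Fix $a$ with $|\operatorname{Im}a|\leq2\rho_1$, and let $\phi=\cE_\infty[\tau_ah]v$ with $[v]_{\rho_1}\leq1$.

The map $a'\mapsto\cE_\infty[\tau_{a+a'}h]\tau_{a'}v$ is holomorphic and extends $a'\mapsto\tau_{a'}\phi$. By Proposition \ref{prop:ell}(a), on each level $Y=Y_0$ we therefore have $[\phi]_{\rho_1/2}+[Z\phi]_{\rho_1/2}\leq C$.

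The levels are uniformly noncharacteristic. The coefficients of the equation are holomorphic and bounded in a complex neighbourhood independent of $\mu$. The linear Cauchy--Kovalevskaya theorem gives a holomorphic solution with these Cauchy data, bounded by $C$ on polydiscs of a fixed radius. By Holmgren's theorem it agrees with $\phi$ near the level; see \cite[Sections 8.6 and 9.4]{Ho}.

Hence $Z\phi$ and $\nabla Z\phi$ are holomorphic and bounded for $Y$ within a fixed distance $c_1$ of $[-\sqrt\mu,\sqrt\mu]$. In the variable $y$ this region contains the ellipse with semi-minor axis $c_1/\sqrt\mu$, for which $\varrho^2\geq1+c_1^2/\mu$. With $c=c_1^2$, (P3) and \eqref{cea} give
\[
\|\nabla^\mu(\cE_N-\cE_\infty)[\tau_ah]v\|\leq C\vartheta^{N+1/2}[v]_{\rho_1}.
\]

Let $D=(G_N-G_\infty)[h]f$. The identity
\[
e^{ik\cdot a}\hat D(k)=\langle(G_N-G_\infty)[\tau_ah]\tau_af,e^{-ik\cdot x}\rangle
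\]
holds for real $a$, hence for complex $a$. By \eqref{dual}, its right side is at most $C\vartheta^{2N+1}e^{\rho_1|k|}[f]_\rho$. Take $a=-2i\rho_1k/|k|$ and sum in $k$.
\end{proof}

We now linearize. From here on, $F$ stands for $F_N$ with $0\leq N\leq\infty$, for $F_\tf$, or for $F_\rf$ with $\mu\leq\sigma$. In the last two cases we use the spaces with $N=0$.

\begin{proposition}\label{prop:lin}
The derivative of $F$ has the form
\begin{equation}\label{L}
L(h)u:=F'(h)u=G_N[h]\big((g-B)u-\sigma\dv(J\nabla u)\big)-\dv(Vu)+Wu.
\end{equation}
For $F_N$, we have $B=B_N[h]\psi(h)$ and $V=\nabla\psi(h)-B\nabla h$, the matrix $J$ is the Jacobian of $p\mapsto p/\sqrt{1+\mu p\cdot p}$ at $\nabla h$, and $|Wu|_-\leq C|u|_0$. For $F_\tf$ and $F_\rf$, we have $B=0$, $V=\nabla(gh-\sigma\Delta h)$ and $J=I$. In these two cases $W=0$ and $|Wu|_-\leq C(\mu/\sigma)|Mu|_+$, respectively.

In all cases $L=O(1)$ in $\cL(M^{-1}H_+,H_-)$. There is $s_0=s_0(d)$ such that, for $s\geq s_0$, $h\in\cU_{1/2}$ and $|h|_s\leq R'$,
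\begin{equation}\label{F2}
|F''(h)[u,v]|_{s,-}\leq C\big(|u|_s|Mv|_{s,+}+|Mu|_{s,+}|v|_s+|Mh|_{s,+}|u|_s|v|_s\big).
\end{equation}
\end{proposition}
\begin{proof}
For $F_\tf$ and $F_\rf$, formula \eqref{L} is a direct computation. For $F_\rf$ it gives $Wu=-\frac{g\mu}3\Delta(h^3\Delta u+3h^2u\Delta h)$, and $|Wu|_{-1}\leq C\mu|u|_3$.

For $F_N$, it suffices by holomorphy to treat smooth real $h$ and $u$. Fix $f=\psi(h)$, and let $\Phi$ and $X$ correspond to $\phi=\cE_N[h]f$ and $\chi=\cE_N[h]\eta$. We differentiate $\langle G_N[h]f,\eta\rangle=\bb_h(\phi,\chi)$ in the direction $u$. The variations of $\phi$ and $\chi$ lie in $\cX_N^0$, so they do not contribute. With $\phi$ frozen, $\Phi$ varies by $-(uz/h)\partial_z\Phi$, and likewise for $X$. The derivative is therefore
\[
\int_{\T^d}u\Big(\nabla\Phi\cdot\nabla X+\frac{\partial_z\Phi\,\partial_zX}\mu\Big)\Big|_{z=h}-\bb_h\Big(\frac uhy\partial_y\phi,\chi\Big)-\bb_h\Big(\phi,\frac uhy\partial_y\chi\Big).
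\]
The key point is that $y\partial_y$ preserves $V_N$. So \eqref{defG} identifies the last two forms as $\langle G_N(uB),\eta\rangle$ and $\langle G_Nf,uB_N\eta\rangle$. At $z=h$ we have $\nabla\Phi=V$ and $\nabla X=\nabla\eta-(B_N\eta)\nabla h$. Adding $G_N[h]\psi'(h)u$, we obtain \eqref{L} with
\[
\langle Wu,\eta\rangle=\int_{\T^d}u\,(r_N[h]f)\,B_N[h]\eta.
\]
This vanishes for $N=\infty$. For finite $N$, (P2) and \eqref{coer} give $|B_N\eta|_0\leq C\sqrt\mu(N+1)|\eta|_+$. The factor $N+1$ is cancelled by the bound on $r_N$ in Proposition \ref{prop:ell}(c).

The coefficients $B,V,J$ are $O(1)$ in every $H^l$. The first term of \eqref{L} is thus bounded by \eqref{coer} and Lemma \ref{lem:int}. The second is bounded because $H_+\subset H^{1/2}$. Hence $L=O(1)$, with some index $p$.

Let $s\geq2p$ and $1\leq|\alpha|\leq s$. By translation invariance, $\partial^\alpha F(h)$ is a sum of terms
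\[
F^{(n)}(h)[\partial^{\alpha_1}h,\dots,\partial^{\alpha_n}h]=L^{(n-1)}(h)[\partial^{\alpha_2}h,\dots,\partial^{\alpha_n}h]\,\partial^{\alpha_1}h.
\]
By symmetry we may take $\alpha_1$ to be the longest index. The others have length at most $s/2$, so $|\partial^{\alpha_i}h|_p\leq|h|_s$ for $i\geq2$. As $F$ has zero mean, we get $|F(h)|_{s,-}\leq C|Mh|_{s,+}$ on $\cU_{3/4}\cap\{|h|_s\leq R'+1\}$. Cauchy's estimate for $F(h+\xi_1u+\xi_2v)$, with $|\xi_1|=c/|u|_s$ and $|\xi_2|=c/|v|_s$, gives \eqref{F2}.
\end{proof}

\section{Rigorous justification of asymptotic models}\label{s6}

\subsection{Stability of regular profiles}
In this subsection $\bar h$ is a regular profile. We assume one of the following, with $\delta_0$ small in terms of $\bar h$ and $c_0$:
\begin{itemize}
\item $F=F_N$, and either $\delta\leq\delta_0$ or $\sigma\geq c_0$;
\item $F=F_\tf$;
\item $F=F_\rf$ and $\mu\leq\delta_0\sigma$.
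\end{itemize}

\begin{proposition}\label{prop:L}
Let $(g,\sigma)$ be admissible and $s\geq0$. For $u_0$ and $f$ with zero mean, the problem $\partial_tu+L(\bar h)u=f$, $u(0)=u_0$ has a unique solution in $\mathbb X_s$, and
\[
\|u\|_{\mathbb X_s}\leq\Theta\big(|M^{1/2}u_0|_s+\|f\|_{\mathbb Y_s}\big).
\]
The constant $\Theta\geq1$ depends only on $d,s,c_0,I,R,\gamma_0$ and finitely many $R_j$. It also serves for all subintervals $[0,t]$.

If admissibility is replaced by $\sigma>0$ and $T\leq1$, the same holds with $\Theta=Ce^{CT/\sigma}$, where $C$ is independent of $T$.
\end{proposition}
\begin{proof}
The operator is real, so we may take $u$ real.

\emph{Step 1: the sign condition.} We claim that $B_\infty[h]h\leq1-c$ for $h=\bar h(t)$. For small $\mu$ this follows from Proposition \ref{prop:ell}(c). In general, let $\Phi$ be the harmonic extension of $h$. Then $\Phi-z$ vanishes at the surface and has $z$-derivative $-1$ at the wall, so it is positive inside. Hopf's lemma gives $B_\infty[h]h<1$. For $\mu$ bounded below, this is uniform by compactness.

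By Proposition \ref{prop:ell}(c), $B$ is bounded, and $g-B\geq cg-C\sigma-C\delta$ when $g>0$. In the admissible case we thus have $\mathfrak a:=g-B+\ell\geq c$ with $\ell=\Lambda\sigma$, for a large constant $\Lambda$. Otherwise we take $\ell=\Lambda$.

\emph{Step 2: the energy.} Let $P=\mathfrak a-\sigma\dv(J\nabla\,\cdot)$ and $E=\langle Pu,u\rangle$. Since $J$ is symmetric and uniformly positive, $E\simeq|M^{1/2}u|_0^2$. In particular $|u|_0\leq C|Pu|_0$. Elliptic regularity for $\dv(J\nabla\,\cdot)$ gives $\sigma|u|_2\leq C(|Pu|_0+|u|_0)$, so $|Mu|_0\simeq|Pu|_0$. Differentiating once gives $|Mu|_1\simeq|Pu|_1$. By Lemma \ref{lem:int}, $|Mu|_+\simeq|Pu|_+$.

Write $Lu=G_NPu-\ell G_Nu-\dv(Vu)+Wu$ and pair with $Pu$. We have
\begin{gather*}
\langle G_NPu,Pu\rangle\geq c|Mu|_+^2-C|Mu|_0^2\geq\tfrac c2|Mu|_+^2-CE,\\
\ell\,|\langle G_Nu,Pu\rangle|\leq C\ell|u|_1|Mu|_+\leq C(\ell^2E/\sigma)^{1/2}|Mu|_+,\\
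|\langle\dv(Vu),Pu\rangle|+|\langle(\partial_tP)u,u\rangle|\leq CE.
\end{gather*}
The first line uses \eqref{coer} and \eqref{omega}. The last follows by integration by parts, since $\partial_t\mathfrak a$ and $\partial_tJ$ are bounded. The term $Wu$ is absorbed by Proposition \ref{prop:lin}. Hence
\[
\frac{dE}{dt}+c|Mu|_+^2\leq C\Big(1+\frac{\ell^2}\sigma\Big)E+C|f|_-^2,
\]
where $\ell^2/\sigma=\Lambda^2\sigma$ in the admissible case. This gives uniqueness and the estimate for $s=0$ on bounded intervals.

For existence, use a Fourier--Galerkin scheme in which the equation is tested against $P(t)v$, with $v$ in the Galerkin space. The approximations satisfy the same inequality. Since $P(t)$ is invertible, their weak limit is a solution.

\emph{Step 3: infinite time.} The operator $L(m)$ is a Fourier multiplier. For $k\neq0$ its symbol is comparable to $(1+\omega_N(k))(1+\sigma|k|^2)$, because $g+\sigma\geq c_0$. Also, $L(\bar h(t))-L(m)$ has norm at most $Ce^{-\gamma_0t}$. For $t\geq T_1$ with $T_1$ large, pairing with $Mu$ therefore gives
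\[
\frac d{dt}|M^{1/2}u|_0^2+c|Mu|_+^2\leq C|f|_-^2.
\]
Together with Step 2 on $[0,T_1]$, this proves the estimate for $s=0$ and small $\gamma$.

\emph{Step 4: derivatives.} By Lemma \ref{lem:tr}, $\|[\partial^\alpha,L(\bar h)]u\|_{\mathbb Y_0}\leq C\|u\|_{\mathbb X_{|\alpha|-1}}$. Induction on $s$, justified by difference quotients, completes the proof.
\end{proof}

\begin{proposition}\label{prop:NL}
Under the hypotheses of Proposition \ref{prop:L}, let $s\geq s_0$ and
\[
\epsilon:=\|\partial_t\bar h+F(\bar h)\|_{\mathbb Y_s}\leq c/\Theta^2,
\]
with $c$ small. Then $\partial_th+F(h)=0$, $h(0)=\bar h(0)$ has a unique smooth positive solution on $I$, and
\[
\|h-\bar h\|_{\mathbb X_s}\leq2\Theta\epsilon.
\]
In the admissible case, $h$ is a regular profile whose bounds depend only on $d,s,c_0,I$ and those of $\bar h$. If moreover $[\bar h(0)]_\rho\leq R'$, then $[h(t)-m]_{\rho'}\leq Ce^{-\gamma t}$, where $C$ and $\rho'>0$ depend in addition only on $\rho$ and $R'$.
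\end{proposition}
\begin{proof}
Let $\cN(u)=F(\bar h+u)-F(\bar h)-L(\bar h)u$. By \eqref{F2}, $\cN$ is holomorphic from a small ball of the complex space $\mathbb X_s$ to $\mathbb Y_s$, and
\begin{equation}\label{quad}
\|\cN(u)-\cN(v)\|_{\mathbb Y_s}\leq C(\|u\|_{\mathbb X_s}+\|v\|_{\mathbb X_s})\|u-v\|_{\mathbb X_s}.
\end{equation}
Consider
\[
\partial_tu+L(\bar h)u=-\partial_t\bar h-F(\bar h)-\cN(u),\qquad u(0)=u_0,
\]
for complex $u_0$ with zero mean and $|M^{1/2}u_0|_s\leq c/\Theta^2$. By Proposition \ref{prop:L} and \eqref{quad}, this is a contraction in the ball of radius $8c/\Theta$. Its fixed point satisfies $\|u[u_0]\|_{\mathbb X_s}\leq2\Theta(|M^{1/2}u_0|_s+\epsilon)$. It is holomorphic in $u_0$, being a uniform limit of holomorphic iterates.

Set $h=\bar h+u[0]$, which is real and positive. Any other smooth solution with the same datum stays in the ball for a short time. By continuation it coincides with $h$.

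For small real $a$, the function $\tau_ah$ solves the same equation, and $\tau_ah-\bar h$ lies in the ball. Therefore
\begin{equation}\label{trick}
\tau_ah=\bar h+u[\tau_a\bar h(0)-\bar h(0)].
\end{equation}
Differentiating in $a$ and using Cauchy's estimates bounds $\partial^\alpha h$ in $\mathbb X_s$ for every $\alpha\neq0$. The equation and $F(m)=0$ then bound $\partial_th$.

If $\bar h(0)$ is analytic, the right side of \eqref{trick} is holomorphic for small complex $a$. Taking Fourier coefficients gives $|e^{ik\cdot a}\hat h(t,k)|\leq Ce^{-\gamma t}$ for $k\neq0$ and all such $a$. This proves the last claim.
\end{proof}

For $\bar h\equiv h_\ini$ we have $\epsilon\leq C\sqrt T$. So when $\sigma>0$, every model \eqref{MN} is locally well posed for smooth positive data, for all $N$ and $\mu$.

\subsection{Justification at order $O(\mu^{2N+1})$}

\begin{theorem}\label{thm:N}
Let $(g,\sigma)$ be admissible and $s\geq s_0$. Let $h$ be a regular profile on $I$ that solves \eqref{MU}. There is $\delta_0>0$ such that, whenever $\delta=\sqrt\mu/(N+1)\leq\delta_0$, the solution $h_N$ of \eqref{MN} with datum $h_\ini=h(0)$ exists on $I$ and satisfies the following.
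\begin{itemize}
\item[(a)] For $1\leq j\leq2N+1$,
\[
|h(t)-h_N(t)|_s\leq C_j\,\delta^{2j}e^{-\gamma t}.
\]
\item[(b)] If $[h_\ini]_\rho\leq R'$, then
\[
|h(t)-h_N(t)|_s\leq C\Big(\frac\mu{\mu+c}\Big)^{2N+1}e^{-\gamma t}.
\]
\end{itemize}
The constants depend only on $d,s,c_0,I$, the bounds of $h$, and $\rho,R'$ in {\rm(b)}.
\begin{itemize}
\item[(c)] Fix $N,g,\sigma$ and $h_\ini$, with $gh_\ini-\sigma\Delta h_\ini$ nonconstant. If the solutions $h$ are uniformly regular as $\mu\to0$, then $\sup_I|h-h_N|_0\geq c_N\mu^{2N+1}$ for small $\mu$, with $c_N>0$.
\end{itemize}
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:NL} with $F=F_N$ and $\bar h=h$. The residual is
\[
(F_N-F_\infty)(h)=(G_N-G_\infty)[h](\psi(h)-gm).
\]
By Proposition \ref{prop:ell}(b), its $H^s$ norm is at most $C_j\delta^{2j}e^{-\gamma_0t}$. The case $j=1$ fixes $\delta_0$, and (a) follows.

For (b), first apply Proposition \ref{prop:NL} with $F=F_\infty$ and zero residual. It gives $[h-m]_{\rho'}\leq Ce^{-\gamma t}$, hence the same bound for $\psi(h)-gm$ in a narrower strip. Then estimate the residual by Proposition \ref{prop:an}.

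For (c), put $\epsilon_0=\mu^{2N+1}$ and $e=h-h_N$. Then
\[
\partial_te=(F_N-F_\infty)(h)-\big(F_N(h)-F_N(h_N)\big).
\]
Proposition \ref{prop:NL} on $[0,t]$, with $s$ large, gives $|e(t)|_s\leq C\epsilon_0\sqrt t$. The maps $F_N$ and $F_N-F_\infty$ are Lipschitz from $H^s$ to $L^2$, with constants $C$ and $C\epsilon_0$. So for $t\leq1$,
\begin{equation}\label{low}
|e(t)-t(F_N-F_\infty)(h_\ini)|_0\leq C\epsilon_0t^{3/2}.
\end{equation}

Let $\phi$ and $\phi_N$ be the extensions of $\psi=\psi(h_\ini)$. By \eqref{dual},
\[
\langle(F_N-F_\infty)(h_\ini),\psi\rangle\geq c\|Z(\phi-\phi_N)\|^2.
\]
Laplace's equation gives $Z^{2N+2}\phi|_{y=0}=h_\ini^{2N+2}(-\Delta)^{N+1}\phi|_{y=0}$. Moreover $\phi|_{y=0}=\psi+O(\sqrt\mu)$ in every $H^l$. By Taylor's formula, $Z(\phi-\phi_N)$ is a polynomial in $y$ of degree at most $2N$, plus
\[
\frac{\mu^{N+1/2}y^{2N+1}}{(2N+1)!}\,h_\ini^{2N+2}(-\Delta)^{N+1}(gh_\ini-\sigma\Delta h_\ini)+O(\mu^{N+1}).
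\]
The leading coefficient is not identically zero, and $y^{2N+1}$ is at positive distance from the polynomials of lower degree. Hence $|(F_N-F_\infty)(h_\ini)|_0\geq c\epsilon_0$ for small $\mu$. Take $t$ small and fixed in \eqref{low}.
\end{proof}

In the thin film regime, the hypothesis on $h$ follows from a hypothesis on \eqref{TF} alone.

\begin{theorem}\label{thm:exist}
Let $(g,\sigma_*)$ be admissible and $s\geq s_0$. Let $h_*$ be a regular profile on $I$ that solves \eqref{TF} with $\sigma=\sigma_*$ and datum $h_\ini$. There is $\mu_*>0$ such that, for $\mu+|\sigma-\sigma_*|\leq\mu_*$, the solutions $h$ and $h_\tf$ exist on $I$ and are uniformly regular. They satisfy
\[
|h(t)-h_\tf(t)|_s\leq C\mu e^{-\gamma t},
\]
and Theorem \ref{thm:N} applies for every $N$.

Such a profile $h_*$ exists, for smooth positive $h_\ini$, in each of the following cases.
\begin{itemize}
\item[(i)] $I=[0,T]$ with $T$ small.
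\item[(ii)] $I=[0,\infty)$, $g=1$ and $\sigma_*=0$.
\item[(iii)] $I=[0,\infty)$, $d=1$, $\sigma_*>0$, $g+\sigma_*>0$, the mean of $h_\ini$ is $1$, and
\[
E_*(h_\ini)\sum_{k\neq0}\frac1{g+\sigma_*k^2}<1,\qquad E_*(h):=\int_\T\big(\sigma_*h_x^2+g(h-1)^2\big).
\]
\end{itemize}
\end{theorem}
\begin{proof}
The pair $(g,\sigma)$ is admissible with $c_0/2$ in place of $c_0$. Take $\bar h=h_*$ in Proposition \ref{prop:NL}. By Proposition \ref{prop:cons}, and since all the operators vanish on constants, the residuals for $F_\infty$ and $F_\tf$ are at most $C(\mu+|\sigma-\sigma_*|)e^{-\gamma_0t}$ in $H^s$. This gives existence and uniform regularity. A second application, with $\bar h=h$ and $F=F_\tf$, gives the error bound.

Case (i) is the observation after Proposition \ref{prop:NL}.

In case (ii), \eqref{TF} is the porous medium equation. The maximum principle gives $\min h_\ini\leq h_*\leq\max h_\ini$, so the equation is uniformly parabolic. Its solution is then global, with all derivatives bounded \cite[Chapter V]{LSU}. The norm $|h_*-m|_0$ decays exponentially by the Poincar\'e inequality. Interpolation gives the decay of the other norms, at a common rate.

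In case (iii), write $h$ for $h_*$. We have $\frac d{dt}E_*=-2\int h(gh_x-\sigma_*h_{xxx})^2$. By the Cauchy--Schwarz inequality in Fourier variables, $\|h-1\|_{L^\infty}$ stays below a constant less than $1$. So $E_*\simeq|h-1|_1^2$ decays exponentially.

For $j\geq2$, the Moser and Gagliardo--Nirenberg inequalities and the $H^1$ bound give
\[
\big|[\partial_x^{j-1},h]h_{xxx}\big|_0+|\partial_x^j(h^2)|_0\leq C\|h_x\|_{L^\infty}|h|_{j+1}+C|h|_j\leq C|h|_{j+2}^{1-1/(2j+2)}.
\]
Testing the equation with $\partial_x^{2j}h$ then yields $\frac d{dt}|\partial_x^jh|_0^2+c|h|_{j+2}^2\leq C$. All norms are thus bounded, and the solution is global by (i). We conclude by interpolation.
\end{proof}

\subsection{Data of low regularity}
For $\zeta$ with zero mean, let
\[
|\zeta|_{\A^s_\lambda}=\sum_{k\neq0}|k|^se^{\lambda|k|}|\hat\zeta(k)|,\qquad\A^s=\A^s_0.
\]
Expand $F_N(1+\zeta)=\sum_{n\geq1}F_{N,n}(\zeta,\dots,\zeta)$. Let $m_{N,n}(k_1,\dots,k_n)$ be the symbol of the symmetric multilinear map $F_{N,n}$. Throughout, $k_i\neq0$ and $k_*=\max|k_i|$.

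\begin{lemma}\label{lem:sym}
For $0\leq s\leq4N+2$,
\begin{align}
|m_{N,n}|&\leq C^n\omega_N(k_*)\,k_*\prod_i|k_i|,\label{m1}\\
|m_{N,n}-m_{\infty,n}|&\leq C^n(n\sqrt\mu\,k_*)^s\,\omega_N(k_*)\,k_*\prod_i|k_i|.\label{m2}
\end{align}
The same holds for $F_\tf$ in place of $F_0$.
\end{lemma}
\begin{proof}
Let $Q=A_{1+\zeta}-I$, and let $\mathcal P$ be the orthogonal projection of $L^2(\cS)^{d+1}$ onto $\nabla^\mu\cX_N^0$. For $\phi=\cE_N[1+\zeta]f$ we have $\nabla^\mu\phi=\nabla^\mu f^\flat-\mathcal PQ\nabla^\mu\phi$. So for $\zeta$ small in $C^1$,
\[
\langle G_N[1+\zeta]f,\eta\rangle=\sum_{i\geq0}\int_\cS(I+Q)(-\mathcal PQ)^i\nabla^\mu f^\flat\cdot\nabla^\mu\eta^\flat.
\]
We insert $f=\psi(1+\zeta)$ and expand. There are at most $C^n$ terms of degree $n$, and all frequencies in them are at most $nk_*$. The factors are bounded as follows.
\begin{itemize}
\item The projection $\mathcal P$ acts on each Fourier mode with norm at most one in $L^2_y$.
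\item Each homogeneous part of $Q$ has symbol at most $C\prod|k_i|$, the product being over its own frequencies.
\item Each nonconstant homogeneous part of $\psi$ has symbol at most $Cnk_*\prod|k_i|$.
\item Each of the two flat extensions contributes at most $n\,\omega_N(k_*)^{1/2}$.
\end{itemize}
This proves \eqref{m1}, and also \eqref{m2} when $n\sqrt\mu\,k_*\geq1$.

Now replace $\sqrt\mu$ by a complex number $\xi$ with $|\xi|\leq1/(nk_*)$. On the mode $k$ we have $\mathcal Pv=(i\xi kf,f')$, where $f\in V_N$, $f(1)=0$, and
\[
\int_0^1(\xi^2|k|^2f\chi+f'\chi')=\int_0^1v\cdot(-i\xi k\chi,\chi')\qquad\text{for all }\chi\in V_N\text{ with }\chi(1)=0.
\]
Since $|\xi k|\leq1$ and $\|f\|_{L^2}\leq\frac2\pi\|f'\|_{L^2}$, this problem is uniformly coercive. So $\mathcal P$ is bounded and holomorphic in $\xi$.

The flat profile is $1+f$, where $f$ solves the same problem with right side $-\xi^2|k|^2\int\chi$. Its gradient $(ik(1+f),f'/\xi)$ is thus holomorphic and bounded by $C|k|$. The symbols of the homogeneous parts of $Q$ and $\psi$ are polynomials in $\xi$, with the same bounds as before.

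Hence $m_{N,n}-m_{\infty,n}$ is holomorphic in the disc and bounded by $C^nk_*^3\prod|k_i|$. By Proposition \ref{prop:ell}(b) it vanishes to order $4N+2$ at $\xi=0$. The Schwarz lemma gives \eqref{m2} when $n\sqrt\mu\,k_*\leq1$, because then $k_*^2\leq C\omega_N(k_*)$. For $F_\tf$, use Proposition \ref{prop:cons} instead.
\end{proof}

\begin{theorem}\label{thm:W}
Let $\sigma\geq c_0$ and $g+\sigma\geq c_0$, and let $s\geq1$ be real. There are $\epsilon_*,\nu,C>0$, depending only on $d,s,c_0$, with the following property. Let $h_\ini-1\in\A^s$ have zero mean, with $|h_\ini-1|_{\A^1}\leq\epsilon_*$. Then for all $\mu\in(0,1]$ and all $N$, problems \eqref{MU} and \eqref{MN} have global solutions. If $s\leq4N+2$, they satisfy
\[
\sup_{t\geq0}|h-h_N|_{\A^0_{\nu t}}+\int_0^\infty|h-h_N|_{\A^4_{\nu t}}\,dt\leq C\mu^{s/2}|h_\ini-1|_{\A^s}.
\]
If $s\leq2$, the same holds for $h_\tf$.
\end{theorem}
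\begin{proof}
Set
\begin{align*}
\|\zeta\|_{r,N}&=\sum_{k\neq0}|k|^r\Big(\sup_te^{\nu t|k|}|\hat\zeta|+|k|^2\omega_N(k)\int_0^\infty e^{\nu t|k|}|\hat\zeta|\,dt\Big),\\
\|f\|_r'&=\int_0^\infty|f|_{\A^r_{\nu t}}\,dt.
\end{align*}
The linear part $F_{N,1}$ has symbol $\omega_N(k)(g+\sigma|k|^2)\geq c|k|^2\omega_N(k)\geq c'|k|$. For small $\nu$, Duhamel's formula therefore gives
\[
\|\zeta\|_{r,N}\leq C\big(|\zeta(0)|_{\A^r}+\|\partial_t\zeta+F_{N,1}\zeta\|'_r\big).
\]
In \eqref{m1}, place the factor of highest frequency in $L^1_t$ and the others in $L^\infty_t$. This gives
\begin{align*}
\|F_{N,n}(\zeta_1,\dots,\zeta_n)\|'_r&\leq C_r^n\sum_i\|\zeta_i\|_{r,N}\prod_{l\neq i}\|\zeta_l\|_{1,N},\\
\|F_{N,n}(u,\zeta_2,\dots,\zeta_n)\|'_0&\leq C^n\|u\|_{0,N}\prod_{l\geq2}\|\zeta_l\|_{1,N}.
\end{align*}
In the second line, if $u$ does not carry the highest frequency, we have used $|k_1|\leq k_*$.

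The first bound with $r=1$ gives a solution $\zeta_N=h_N-1$ by contraction. It is unique in a ball $\|\zeta\|_{1,N}\leq C\epsilon_*$. The same bound with $r=s$, applied to the iterates, gives $\|\zeta_N\|_{s,N}\leq C|h_\ini-1|_{\A^s}$. This includes the case $N=\infty$.

The difference $e=h_N-h$ solves
\[
\partial_te+F_\infty(h_N)-F_\infty(h)=(F_\infty-F_N)(h_N),\qquad e(0)=0.
\]
By \eqref{m2}, the right side has $\|\cdot\|_0'$ norm at most $C\mu^{s/2}\|\zeta_N\|_{s,N}$. Since $\|\cdot\|_{r,\infty}\leq\|\cdot\|_{r,N}$, the second multilinear bound absorbs the nonlinear terms on the left. Hence $\|e\|_{0,\infty}\leq C\mu^{s/2}|h_\ini-1|_{\A^s}$.

Finally, $|k|^4\leq C(1+(\sqrt\mu|k|)^s)|k|^2\omega_\infty(k)$. So the $L^1_t\A^4_{\nu t}$ norm of $e$ is at most $C(\|e\|_{0,\infty}+\mu^{s/2}\|e\|_{s,\infty})$. The last term is controlled by the separate bounds on the two solutions. The proof for $h_\tf$ is identical.
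\end{proof}

\begin{remark}
The space $\A^s$ cannot be replaced by $\A^{s'}$ with $s'<s$. Take $h_\ini=1+a\cos(nx_1)$ and $\mu=n^{-2}$, and let $a\to0$. At the frequency $n$, the two linear decay rates have a ratio $\omega_N/\omega_\infty>1$ that does not depend on $n$. So the error is comparable to $a$.
\end{remark}

\subsection{Justification of the refined equation}
\subsubsection{The stable case}

\begin{theorem}\label{thm:st}
Let $g=1$ and $s\geq s_0$, and let $h_\ini$ be smooth and positive. There are $\sigma_0,\delta_0,\gamma,C>0$ such that, for $0<\sigma\leq\sigma_0$ and $\mu\leq\delta_0\sigma$, the solutions $h$ and $h_\rf$ are global and
\[
|h(t)-h_\rf(t)|_s\leq C\mu\sigma e^{-\gamma t}\qquad(t\geq0).
\]
In particular the error is $O(\mu^{3/2})$ for $\sigma=\sqrt\mu/{\rm bo}$. If $\mathcal R(h_\ini)\neq0$ and $\delta_0$ is small enough, then also $\sup_t|h-h_\rf|_0\geq c\mu\sigma$.
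\end{theorem}
\begin{proof}
By Theorem \ref{thm:exist}(ii), $h$ is global and uniformly regular. Apply Proposition \ref{prop:NL} with $\bar h=h$ and $F=F_\rf$. By Proposition \ref{prop:cons}, the residual is at most $C\mu\sigma e^{-\gamma_0t}$ in $H^s$. This gives the upper bound.

For the lower bound, the proof of \eqref{low} applies with $F_\rf$ in place of $F_N$ and $\epsilon_0=\mu\sigma$. It remains to note that $|(F_\rf-F_\infty)(h_\ini)|_0\geq\mu\sigma|\mathcal R(h_\ini)|_0-C\mu^2$.
\end{proof}

\subsubsection{The unstable case}
We first follow a growing mode up to the time at which it reaches a fixed size.

\begin{lemma}\label{lem:mode}
Let $d=1$, $g=-1$ and $\frac14\leq\sigma\leq\sigma_1<1$, and let $\mu$ be small. Let $F$ be $F_\infty$, $F_\tf$ or $F_\rf$. Let $\lambda$ be the linear growth rate of $\cos x$ at $h=1$, namely
\[
\lambda_\infty=(1-\sigma)\frac{\tanh\sqrt\mu}{\sqrt\mu},\qquad\lambda_\tf=1-\sigma,\qquad\lambda_\rf=1-\sigma-\frac\mu3.
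\]
There are $\alpha_0,C>0$ such that the following holds for all $T>0$ and $0<\alpha\leq\alpha_0$. The solution with datum $1+\alpha e^{-\lambda T}\cos x$ exists on $[0,T]$, stays in $[\frac12,\frac32]$, and satisfies
\[
|h(T)-1-\alpha\cos x|_0\leq C\alpha^2.
\]
\end{lemma}
\begin{proof}
Let $\beta=3\lambda/4$ and $\|u\|_\beta=\|e^{\beta(T-t)}u\|_{\mathbb X_{s_0}}$. The linear solution $u_1=\alpha e^{\lambda(t-T)}\cos x$ satisfies $\|u_1\|_\beta\leq C\alpha$.

The modes $|k|\geq2$ do not grow, and $2\beta-\lambda\geq c$. So for $k\neq0$, the symbol of $L(1)+2\beta$ is comparable to $(1+\omega_N(k))(1+\sigma k^2)$. The solution of $\partial_tv+L(1)v=f$, $v(0)=0$, therefore satisfies
\[
\|v\|_\beta\leq\|v\|_{2\beta}\leq C\|e^{2\beta(T-t)}f\|_{\mathbb Y_{s_0}},
\]
uniformly in $T$. By \eqref{F2}, estimate \eqref{quad} for $\bar h=1$ holds with the weight $e^{2\beta(T-t)}$ on the left and the norms $\|\cdot\|_\beta$ on the right. The contraction argument gives a solution $1+u$ with $\|u-u_1\|_\beta\leq C\alpha^2$. It is smooth by the argument leading to \eqref{trick}.
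\end{proof}

\begin{theorem}\label{thm:un}
Let $g=-1$ and $\sigma=\sqrt\mu/{\rm bo}$, with ${\rm bo}>0$ fixed.
\begin{itemize}
\item[(a)] Let $K>0$ and $s\geq0$. Consider data that are bounded in every $H^j$ and bounded below by a positive constant. For small $\mu$, the solutions $h$ and $h_\rf$ exist on $[0,K\sqrt\mu\,|\log\mu|]$, and there $|h-h_\rf|_s\leq C\mu^{3/2}$.
\item[(b)] There is $c>0$ with the following property for all small $\mu$ and all $T\in(0,1]$. For some datum
\[
h_\ini=1+a\cos(nx_1),\qquad n\leq c^{-1}\mu^{-1/4},\qquad0<a\leq e^{-cT/\sqrt\mu},
\]
both solutions exist on $[0,T]$, stay in $[\frac12,\frac32]$, and satisfy $|h(T)-h_\rf(T)|_0\geq cT^2$.
\end{itemize}
Consequently, the conclusion of {\rm(a)} holds on $[0,T_\mu]$ for all such families of data if and only if $T_\mu=O(\sqrt\mu\,|\log\mu|)$.
\end{theorem}
\begin{proof}
(a) Put $T=K\sqrt\mu\,|\log\mu|$ and fix a large index $s'$. Let $F$ be $F_\infty$ or $F_\rf$, and note that $\mu/\sigma\to0$. Define $\bar h=\sum_{i=0}^nt^ih_i$ recursively by
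\[
h_0=h_\ini,\qquad h_{i+1}=-\frac1{(i+1)!}\,\partial_t^iF(\bar h)\big|_{t=0}.
\]
Since $F=O(1)$ in every $H^l$, the $h_i$ are bounded in every Sobolev space, and $|\partial_t\bar h+F(\bar h)|_{s'}\leq C_nt^n$.

Only finitely many bounds of $\bar h$ enter Proposition \ref{prop:L}. Since $T\to0$, they can be taken independent of $n$ once $\mu$ is small in terms of $n$. Thus $\Theta\leq Ce^{CT/\sigma}\leq C\mu^{-C'}$, with $C'$ independent of $n$. For $n$ large, $\Theta^2T^n\to0$. By Proposition \ref{prop:NL}, both solutions exist on $[0,T]$, are uniformly positive, and are bounded in $H^{s'}$.

Let $e=h-h_\rf$, and recall that $F_\rf$ is a differential operator of order four. If $s'$ is large enough, Proposition \ref{prop:cons} gives
\[
|e(t)|_j\leq C\int_0^t\big(\mu^{3/2}+|e(t')|_{j+4}\big)dt'\qquad(j\leq s+12).
\]
Four iterations yield $|e(t)|_s\leq C(t\mu^{3/2}+t^4)\leq C\mu^{3/2}$.

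(b) We use functions of $x_1$ only. Let $n=\lfloor(2\sigma)^{-1/2}\rfloor$. The change of variables $(t',x')=(n^2t,nx_1)$ transforms \eqref{MU} and \eqref{REF} into the same equations with parameters $\mu'=n^2\mu\to0$ and $\sigma'=n^2\sigma\to\frac12$. The final time becomes $T'=n^2T$. The corresponding growth rates satisfy
\[
(\lambda_\infty-\lambda_\rf)T'=\Big(\frac{\sigma'\mu'}3+O(\mu'^2)\Big)n^2T=(1+o(1))\frac{{\rm bo}^2}{24}\,T.
\]
Take $a=\alpha e^{-\lambda_\infty T'}$. Apply Lemma \ref{lem:mode} to $F_\infty$ with amplitude $\alpha$, and to $F_\rf$ with amplitude $\alpha e^{-(\lambda_\infty-\lambda_\rf)T'}$. This gives
\[
|h(T)-h_\rf(T)|_0\geq c\alpha T-C\alpha^2.
\]
Choosing $\alpha$ to be a small multiple of $T$ proves (b).

Finally, suppose that $T_\mu/(\sqrt\mu\,|\log\mu|)\to\infty$ along a sequence. Use (b) with $T=\min(T_\mu,1)$. The data tend to $1$ in $C^\infty$, while the error is at least $c\mu$, which is much larger than $\mu^{3/2}$.
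\end{proof}

\begin{remark}
Lemma \ref{lem:mode} also shows that, for $g=-1$, estimates uniform in time cannot extend to ${\rm Bo}>1$. Fix $\sigma<1$, and rescale by an integer $n$ with $n^2\sigma\in[\frac14,1)$. Then $\lambda_\tf-\lambda_\infty\simeq\mu'$. The argument of (b) with $T'=1/\mu'$ gives data of size $e^{-c/\mu}$ for which $h-h_\tf$ reaches order one.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AG} D. Alonso-Or\'an and R. Granero-Belinch\'on, \emph{A fluid-solid interaction problem in porous media}, arXiv:2602.10822.
\bibitem{An} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
\bibitem{BG} E. Bocchi and F. Gancedo, \emph{Rigorous thin film approximations of the one-phase unstable Muskat problem}, Indiana Univ. Math. J.; arXiv:2201.06015. Theorem numbers refer to the arXiv version.
\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.
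\bibitem{DI} V. Duch\^ene and T. Iguchi, \emph{A Hamiltonian structure of the Isobe--Kakinuma model for water waves}, Water Waves 3 (2021); arXiv:1910.01026.
\bibitem{EPS} J. Escher, J. Pr\"uss and G. Simonett, \emph{A new approach to the regularity of solutions for parabolic equations}, in Evolution Equations, Dekker, 2003.
\bibitem{ES} J. Escher and G. Simonett, \emph{Classical solutions for Hele-Shaw models with surface tension}, Adv. Differential Equations 2 (1997).
\bibitem{FN} P. T. Flynn and H. Q. Nguyen, \emph{The vanishing surface tension limit of the Muskat problem}, Comm. Math. Phys. 382 (2021).
\bibitem{GGS} F. Gancedo, R. Granero-Belinch\'on and S. Scrobogna, \emph{Surface tension stabilization of the Rayleigh--Taylor instability for a fluid layer in a porous medium}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020).
\bibitem{GO} L. Giacomelli and F. Otto, \emph{Rigorous lubrication approximation}, Interfaces Free Bound. 5 (2003), 483--529.
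\bibitem{GHS} Y. Guo, C. Hallstrom and D. Spirn, \emph{Dynamics near unstable, interfacial fluids}, Comm. Math. Phys. 270 (2007).
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Ig} T. Iguchi, \emph{A mathematical justification of the Isobe--Kakinuma model for water waves with and without bottom topography}, J. Math. Fluid Mech. 20 (2018); arXiv:1803.09236.
\bibitem{KM} H. Kn\"upfer and N. Masmoudi, \emph{Darcy's flow with prescribed contact angle: well-posedness and lubrication approximation}, Arch. Ration. Mech. Anal. 218 (2015).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, AMS, 1968.
\bibitem{La} D. Lannes, \emph{The Water Waves Problem: Mathematical Analysis and Asymptotics}, AMS, 2013.
\bibitem{MP} B.-V. Matioc and G. Prokert, \emph{Hele-Shaw flow in thin threads: a rigorous limit result}, Interfaces Free Bound. 14 (2012), 205--230.
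\bibitem{NI} R. Nemoto and T. Iguchi, \emph{Solvability of the initial value problem to the Isobe--Kakinuma model for water waves}, arXiv:1705.08872.
\bibitem{Ng} H. Q. Nguyen, \emph{On well-posedness of the Muskat problem with surface tension}, Adv. Math. 374 (2020).
\bibitem{Sc} C. Schwab, \emph{$p$- and $hp$-Finite Element Methods}, Oxford University Press, 1998.
\end{thebibliography}

\end{document}
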